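\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{{\bf A short proof of a stability criterion for Poisson equilibria}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ortega, Planas-Bielsa, and Ratiu stated an energy-Casimir criterion that
admits, besides the conserved quantities, a function whose square does not
increase along the flow. We prove this criterion by showing that the sum of
the squares of all these functions is a Lyapunov function. The proof uses
only Taylor's formula and compactness, and it needs fewer hypotheses than
the original statement. We also give an example in which the criterion
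applies but no Lyapunov function has a positive definite Hessian. The
example shows that the original argument has a gap, which the present one
avoids.
\end{abstract}

\section{Introduction}

Since Lagrange and Dirichlet it has been known that an equilibrium is stable
when some conserved quantity has a strict extremum there. In Poisson systems
the energy is often not critical at the equilibrium, and one combines it
with Casimirs and other integrals. This leads to the method of
Arnold~\cite{arnold}, the energy-Casimir method~\cite{hmrw}, and their
refinements~\cite{patrick, or, prw}.

This paper is concerned with the main theorem of Ortega, Planas-Bielsa, and
Ratiu~\cite[Theorem 2.5]{opr}, which brings a non-conserved function into
these methods. Normalize all functions to vanish at the equilibrium. The
data are then conserved quantities $C_0,\ldots,C_k$, a function $F$ such
that $F^2$ does not increase along the flow, and a linear combination $G$ of
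$C_0,\ldots,C_k,F$ that passes a second derivative test. The proof
in~\cite{opr} adds a small multiple $\epsilon G$ to a sum of squares. It
uses a lemma of Patrick~\cite{patrick} on quadratic forms to make the
Hessian of the result positive definite, and the Morse lemma to describe its
level sets. It must then control the sign of the time derivative, which the
term $\epsilon G$ has disturbed, and two alternative extra hypotheses on $F$
are imposed for this purpose. In the case $F=0$, the proofs of
Matsui~\cite{matsui} and of Birtea and Puta~\cite{bp} rest on the same
construction.

Our proof, given in Section~\ref{stability}, leaves $G$ out of the Lyapunov
function and works with
\[
L=C_0^2+\cdots+C_k^2+F^2.
\]
This function is non-increasing by hypothesis. Its Hessian may be
degenerate, but all that matters is that the equilibrium be an isolated zero
of $L$. That follows from Taylor's formula, because $G$ vanishes wherever
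$L$ does. The parameter $\epsilon$, Patrick's lemma, the Morse lemma, and
the extra hypotheses on $F$ all drop out. In Section~\ref{examples} we show
that one has to allow a degenerate Hessian: the sign of the time derivative
claimed in~\cite{opr} can be wrong for every $\epsilon>0$, and no other
function with a positive definite Hessian repairs this.

The ingredients are classical. The use of a sum of squares of first
integrals as a Lyapunov function goes back at least to
Pozharitskii~\cite{pozh} (see also~\cite{rhl}). Patrick, Roberts, and
Wulff~\cite{prw} and Com\u{a}nescu~\cite{comanescu} deduce stability from
the isolation of the equilibrium in a level set of conserved quantities, and
in~\cite{prw} isolation is obtained from a Hessian test through the Morse
lemma. The sum of squares criterion for conserved quantities is also Lemma
4.1 of~\cite{opr}, and our $L$ is, up to constant weights, the auxiliary
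function called $l_2$ there. The limiting argument that we use is the
standard one behind second order sufficient conditions in constrained
optimization~\cite{fm}. Our contribution is to observe that, combined, these
ideas prove the whole theorem, including its non-conserved part. None of the
works just mentioned is invoked in the proof.

Our numbering and our comments refer to the preprint~\cite{opr}; we have not
checked them against the journal version~\cite{oprjde}. We work with an
arbitrary vector field, since the bracket plays no role, and claim no
novelty for that generality. We first fix some notation.

\smallskip

\noindent{\bf Vector fields and Poisson systems.} Manifolds are finite
dimensional and Hausdorff, and functions and vector fields are smooth. We
write $X[f]$ for the derivative of a function $f$ along a vector field $X$,
and call $f$ {\bfi conserved} if $X[f]=0$. On a Poisson manifold
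$(P,\{\cdot,\cdot\})$, the Hamiltonian vector field of $H$ is defined by
$X_H[f]=\{f,H\}$. It conserves $H$ and every Casimir function.

\smallskip

\noindent{\bf Hessians.} If $\dd f(z_e)=0$, then $\dd^2f(z_e)$ denotes the
symmetric bilinear form on $T_{z_e}P$ given, in any chart, by the second
partial derivatives of $f$ at $z_e$.

\section{Stability of Poisson equilibria}
\label{stability}

Let $z_e$ be an equilibrium of a vector field $X$ on $P$, and let $\phi_t$
be the flow of $X$. We follow the terminology of~\cite{opr}. The point $z_e$
is {\bfi Lyapunov stable} if each neighborhood $U$ of $z_e$ contains a
neighborhood $V$ of $z_e$ with $\phi_t(V)\subset U$ for all $t>0$. It is
{\bfi weakly asymptotically stable} if it has a neighborhood $V$ such that
\begin{equation}
\label{nested}
\phi_t(V)\subset\phi_s(V)\qquad\text{for all } t>s.
\end{equation}
It is {\bfi asymptotically stable} if, in addition, each neighborhood of
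$z_e$ contains $\phi_t(V)$ for all sufficiently large $t$. For negative $t$,
the set $\phi_t(V)$ is the image of the part of $V$ on which $\phi_t$ is
defined.

\subsection{The nonlinear stability criterion}

\begin{theorem}
\label{main}
Let $z_e$ be an equilibrium of a vector field $X$ on a manifold $P$. Let
$C_0,\ldots,C_k$ be conserved quantities and let $F$ be a function such that
\begin{equation}
\label{monotone}
X\big[(F-F(z_e))^2\big]\leq 0\qquad\text{on } P\setminus\{z_e\}.
\end{equation}
Suppose that a linear combination
$G=\lambda_0C_0+\cdots+\lambda_kC_k+\mu F$ has a critical point at $z_e$,
and that $\dd^2G(z_e)$ is positive definite on
\[
W=\ker\dd C_0(z_e)\cap\cdots\cap\ker\dd C_k(z_e).
\]
Then $z_e$ has a basis of open neighborhoods $V$ on which the flow exists
for all positive times and satisfies~\eqref{nested}. In particular, $z_e$ is
weakly asymptotically stable and Lyapunov stable. If the
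inequality~\eqref{monotone} is strict, then $z_e$ is asymptotically stable.
\end{theorem}

\noindent\textbf{Proof.\ \ } We may assume that $\dim P>0$ and, subtracting
constants, that $C_0,\ldots,C_k,F$ vanish at $z_e$. Take a chart in which
$z_e=0$, and set
\[
L:=C_0^2+\cdots+C_k^2+F^2,\qquad\text{so that}\qquad X[L]=X[F^2]\leq0.
\]

{\it The origin is an isolated zero of $L$.} Otherwise $L$ vanishes at
points $t_nv_n$ with $t_n>0$, $t_n\to0$, and $|v_n|=1$. Passing to a
subsequence, $v_n$ tends to a unit vector $v$. The functions $C_i$ and $F$,
and therefore $G$, vanish at these points. Since $\dd G(0)=0$, Taylor's
formula gives
\begin{equation}
\label{taylor}
\dd C_i(0)\,v=\lim_{n\to\infty}\frac{C_i(t_nv_n)}{t_n}=0,
\qquad
\dd^2G(0)(v,v)=\lim_{n\to\infty}\frac{2\,G(t_nv_n)}{t_n^2}=0.
\end{equation}
The first equality says that $v\in W$, so the second contradicts positive
definiteness.

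What remains is Lyapunov's classical argument, which we write out. Choose a
closed ball $B=\{|z|\leq R\}$ in the chart in which $L$ has no zero other
than the origin. For $0<r\leq R$ put
\[
m_r:=\min_{|z|=r}L(z)>0,\qquad V_r:=\{z : |z|<r,\ L(z)<m_r\}.
\]
These sets form a basis of open neighborhoods of the origin. A trajectory
that starts in $V_r$ keeps $L<m_r$, so it never reaches the sphere $|z|=r$.
Hence it stays in $V_r$ and, as $B$ is compact, it exists for all positive
times. Writing $\phi_t=\phi_s\circ\phi_{t-s}$ gives~\eqref{nested} for
$V=V_r$.

If~\eqref{monotone} is strict, then for each $r$ there is a $\delta>0$ such
that $X[L]\leq-\delta$ on the compact set $B\setminus V_r$. A trajectory
that starts in $V_R$ has $0\leq L<m_R$, so it cannot remain in
$B\setminus V_r$ throughout the time interval $[0,m_R/\delta]$. Therefore
$\phi_t(V_R)\subset V_r$ for all $t\geq m_R/\delta$.
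\quad$\blacksquare$

\begin{remark}
\label{original}
\normalfont
Theorem 2.5 of~\cite{opr} is the case $X=X_H$, $C_0=H$. It
assumes~\eqref{monotone} together with one of the following conditions,
neither of which we needed:
\begin{description}
\item[(i)] $\{F,H\}\leq0$ at the points where equality holds
in~\eqref{monotone};
\item[(ii)] $F$ has a strict local minimum at $z_e$.
\end{description}
That theorem adds that the asymptotically stable case can occur only when
the symplectic leaf of $z_e$ is trivial. To see this, suppose that all
trajectories from an open neighborhood $V$ of $z_e$ converge to $z_e$.
Conservation of energy gives $H=H(z_e)$ on $V$. Then $X_H=0$ on $V$, these
trajectories are constant, and $V=\{z_e\}$. So the leaf is a point, and in
fact $\dim P=0$. The last assertion of Theorem~\ref{main} is thus of
interest only for vector fields that are not Hamiltonian.
\end{remark}

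\begin{remark}
\label{refinements}
\normalfont
The proof gives two further facts.
\begin{description}
\item[(i)] The first limit in~\eqref{taylor} applies to $F$ as well, so $W$
may be replaced by $W\cap\ker\dd F(z_e)$.
\item[(ii)] Both limits in~\eqref{taylor} still vanish if we only know that
$L(t_nv_n)=o(t_n^4)$. Hence $L(z)\geq c|z|^4$ near the origin for some
$c>0$. Since $L(z)=O(|z|^2)$ and $L$ does not increase, there is a constant
$K$ such that
\begin{equation}
\label{holder}
|\phi_t(z)|\leq K|z|^{1/2}\qquad\text{for all small $z$ and all } t\geq0.
\end{equation}
\end{description}
\end{remark}

\subsection{Ideal stability}

The second main result of~\cite{opr}, Theorem 2.10, follows from the first
by restriction, as it does there. We include the deduction for completeness.

Let $G_1,\ldots,G_m$ generate a {\bfi Poisson ideal} $\mathcal I$, which
means that each bracket $\{G_l,f\}$ is a combination of $G_1,\ldots,G_m$
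with smooth coefficients. Suppose that their common zero set $S$ is a closed
embedded submanifold. Along a trajectory of any Hamiltonian vector field the
functions $G_l$ solve a homogeneous linear system of differential equations.
Hence $S$ is invariant under all Hamiltonian flows and inherits a Poisson
bracket. A {\bfi sub-Casimir} is a function on $P$ whose restriction to $S$
is a Casimir. An equilibrium $z_e\in S$ of $X_H$ is
{\bfi $\mathcal I$-stable} if it is Lyapunov stable for $X_H|_S$.

\begin{corollary}
In this setting, let $C_0=H,C_1,\ldots,C_n$ be conserved by $X_H$ and let
$F_1,\ldots,F_r$ be sub-Casimirs. Suppose that a linear combination $H_1$ of
the functions $C_i$, $F_j$, $G_l$ has a critical point at the equilibrium
$z_e\in S$, and that $\dd^2H_1(z_e)$ is positive definite on the common
kernel $W$ of the differentials of all these functions at $z_e$. Then $z_e$
is $\mathcal I$-stable.
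\end{corollary}

\noindent\textbf{Proof.\ \ } On $S$ the $G_l$ vanish, so $H_1|_S$ is a
linear combination of the conserved quantities $C_i|_S$ and $F_j|_S$. The
common kernel of their differentials at $z_e$ is $W\cap T_{z_e}S$. The
function $H_1|_S$ is critical at $z_e$, and its Hessian is the restriction
of $\dd^2H_1(z_e)$. Now apply Theorem~\ref{main} to $X_H|_S$ with $F=0$.
\quad$\blacksquare$

\section{Examples}
\label{examples}

\subsection{The two dimensional Toda lattice}

This example is taken from~\cite{opr}. On the half plane $y>0$, let
$\{x,y\}=-x$ and $H=x^2+y^2$, and consider the equilibrium $z_e=(0,b)$. The
function $F=x$ satisfies $\{F^2,H\}=-4x^2y\leq0$, and $\dd H(z_e)$ and
$\dd F(z_e)$ have trivial common kernel. By Remark~\ref{refinements}(i) we
may take $G=0$, so $z_e$ is weakly asymptotically stable and Lyapunov
stable. The Lyapunov function is $L=(x^2+y^2-b^2)^2+x^2$.

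\subsection{A system without nondegenerate Lyapunov functions}

On $\mathbb R^2$ take the Poisson bracket $\{x,y\}=x(y-x^2)$ and the
Hamiltonian $H=y$. The equations of motion are those of the pitchfork
bifurcation,
\begin{equation}
\label{pitchfork}
\dot x=x(y-x^2),\qquad \dot y=0.
\end{equation}
Let $z_e=(0,0)$ and $F=x^2-y$. Then
\[
\{F,H\}=-2x^2F,\qquad \{F^2,H\}=-4x^2F^2,
\]
so~\eqref{monotone} and condition (i) of Remark~\ref{original} both hold.
The space $W$ is the $x$-axis, and $G=\lambda_0H+\mu F$ passes the second
derivative test exactly when $\lambda_0=\mu>0$, in which case $G=\mu x^2$.
All the hypotheses of~\cite[Theorem 2.5]{opr} are therefore satisfied. Our
proof gives stability by means of $L=y^2+(x^2-y)^2$.

The function used in~\cite{opr} is here $L_\epsilon=\frac12L+\epsilon G$,
and the proof there asserts that $\{L_\epsilon,H\}\leq0$ for small
$\epsilon>0$. However,
\[
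\{L_\epsilon,H\}=-2x^2F\,(F+\epsilon\mu)
\]
is positive wherever $x\neq0$ and $-\epsilon\mu<F<0$. For every $\epsilon>0$
such points accumulate at the origin. The next result shows that a different
choice of function would not help.

\begin{proposition}
Let $E$ be a $C^2$ function near the origin of $\mathbb R^2$ with
$\dd E(0)=0$ and $\dd^2E(0)$ positive definite. Then there is no
neighborhood of the origin in which $E$ is non-increasing along the
trajectories of~\eqref{pitchfork}.
\end{proposition}

\noindent\textbf{Proof.\ \ } We may take $E(0)=0$, so that
$a(x^2+y^2)\leq E\leq b(x^2+y^2)$ near the origin, with $a,b>0$. For
$0<y<1$, the trajectory that starts at $(y,y)$ moves along a horizontal
segment and converges to $(\sqrt y,y)$. If $E$ were non-increasing near the
origin, then for all small $y>0$ we would have
\[
ay\leq E(\sqrt y,y)\leq E(y,y)\leq 2by^2,
\]
which is impossible. \quad$\blacksquare$

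\medskip

The same trajectories show that the exponent $1/2$ in~\eqref{holder} is
optimal.

\begin{thebibliography}{99}
\bibitem{pozh} G.~K. Pozharitskii, On the construction of the Liapunov
functions from the integrals of the equations for perturbed motion, {\it J.
Appl. Math. Mech.} {\bf 22} (1958).
\end{thebibliography}

\end{document}
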